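\documentclass[reprint,nofootinbib,amsmath,amssymb,aps,pra]{revtex4}
\usepackage{amsmath}
\def\la{{\langle}}
\def\ra{{\rangle}}
\def\lla{\langle\!\langle}
\def\rra{\rangle\!\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Complete invariants and optimal norm bounds for non-Hermitian Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which conservation laws follow from the symmetries of a non-Hermitian Hamiltonian, and how much norm these symmetries protect. Any family of relations $AH=HA$ and $AH=H^\dagger A$ with unitary $A$ is allowed, in finite or infinite dimension. We prove that every continuous function of the state $\rho$ conserved by all Hamiltonians with the given symmetries depends only on the traces $\Tr(\rho A_1\cdots\rho A_k)$, where the $A_j$ are pseudohermiticity operators. The infimum of the norm over all such evolutions is a fidelity between the initial state and its symmetry image. It may equal one when the bound based on expectation values is zero. Antiunitary symmetries change neither result if the symmetries act with infinite multiplicity, although they can do so in finite dimension. This settles the sixteen symmetry classes that parity, time reversal and Hermitian conjugation define for a particle on a line. Local PT-symmetric potentials conserve only the nonzero spectrum of $\rho\Pi$, with $\Pi$ the parity operator.
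\end{abstract}

\maketitle

\section{Introduction}
A symmetry allows predictions about a system whose Hamiltonian is otherwise unknown. This is valuable for effective non-Hermitian Hamiltonians, for which even the norm of the state depends on the details of the interaction. One would like to know all the predictions that a given symmetry permits.

Let us first recall what is available. Sim\'on Mart\'inez, Buend\'ia and Muga \cite{SBM} argued that both
\begin{eqnarray}
AH&=&HA,\label{com}\\
AH&=&H^\dagger A,\label{pse}
\end{eqnarray}
with $A$ unitary or antiunitary, should count as symmetries of $H$. For linear $A$, the pseudohermiticity relation (\ref{pse}) makes $\la\psi(t),A\psi(t)\ra$ constant \cite{Znojil,Mostafazadeh,Vitanov}. From this they obtained, for a bounded observable $A$ and a normalized initial state,
\begin{equation}
N(t)\equiv\la\psi(t),\psi(t)\ra\ \geq\ \frac{|\la A\ra(0)|}{\|A\|}.
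\label{old}
\end{equation}
Later work constructed the solutions $A$ of (\ref{pse}) for a given matrix $H$ \cite{Bian,Ruzicka} and studied integrals of motion in the Heisenberg picture \cite{Bagarello}. For one invertible Hermitian matrix $A$, the best replacement for (\ref{old}) can be read from a trace minimization principle of Liang and Li \cite{LiangLi}. For Hermitian dynamics, Marvian and Spekkens showed that expectation values of symmetry operators capture all consequences of a compact symmetry group for pure states, but not for mixed states \cite{MS}.

Here we treat arbitrary groups of unitary symmetries, compact or not, and pure or mixed states in any separable Hilbert space. Section \ref{norm} gives the optimal bound on the norm. Section \ref{generic} contains our main result, a complete set of conserved quantities. Section \ref{anti} adds antiunitary symmetries, and Section \ref{example} applies the results to a particle with nonlocal or local potentials.

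Two ideas come from finite-dimensional invariant theory: comparing orbits at their vectors of minimal norm \cite{KN,RS}, and using traces of products as invariants \cite{Specht,Procesi}. The compactness arguments of that theory are not available for a particle. We replace them by an estimate independent of the dimension and of the group, Equation (\ref{rigid}).

\section{Different roles of commutation and pseudohermiticity}
\label{setting}
We prescribe a family of relations (\ref{com}) and (\ref{pse}). Until Section \ref{anti} the symmetry operators are unitary. Let $G_+$ ($G_-$) be the set of products of these operators and their inverses with an even (odd) number of factors of type (\ref{pse}). The elements of $G_+$ then satisfy (\ref{com}), and those of $G_-$ satisfy (\ref{pse}). The set $G_+$ is a group. The set $G_-$ is closed under adjoints, and it is either empty or a coset $AG_+=G_+A$. Hermiticity is the case $1\in G_-$.

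We put $\hbar=1$ and consider
\begin{equation}
H=H_0+V,\qquad U(t)=e^{-iHt},\qquad \rho(t)=U(t)\rho\, U(t)^\dagger,\qquad N(t)=\Tr\rho(t).
\end{equation}
Here $H_0$ is a fixed self-adjoint operator, possibly zero or unbounded, that commutes with all the symmetry operators. The potential $V$ is any bounded operator that obeys the prescribed relations. We call such operators \emph{admissible}. We do not assume that $H$ is diagonalizable or has real spectrum.

States are positive trace-class operators, not necessarily normalized. An \emph{invariant} is a function $f$ of the state, continuous in trace norm (also at $\rho=0$), such that $f(\rho(t))=f(\rho)$ for all $\rho$, all $t\geq0$ and all admissible $V$.

For $A\in G_-$ we have $AU(t)A^\dagger=e^{-iH^\dagger t}=[U(t)^\dagger]^{-1}$. Every propagator thus belongs to the group ${\cal G}$ of bounded invertible operators with
\begin{equation}
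CU=UC\quad (C\in G_+),\qquad U^\dagger AU=A\quad (A\in G_-).
\label{group}
\end{equation}

{\it Short pulses.} We write $U_n\to U$ for strong convergence with uniformly bounded norms. It implies that $U_n\rho U_n^\dagger$ tends to $U\rho U^\dagger$ in trace norm. If $K$ is admissible, so is $K/t$, and
\begin{equation}
e^{-i(H_0+K/t)t}\to e^{-iK}\qquad (t\to0^+).
\label{kick}
\end{equation}
Indeed, the $n$th term of the Dyson series in $K$ is bounded by $\|K\|^n/n!$ and tends strongly to $(-iK)^n/n!$. Invariants are therefore unchanged by $e^{-iK}$.

If $G_-$ is empty, $K=-i\gamma$ is admissible for all $\gamma>0$. The norm can then be made arbitrarily small, and $f(\rho)=f(0)$ for every invariant. So commutation with unitary operators gives no conservation law by itself. Until Section \ref{anti} we assume that $G_-$ is not empty.

{\it Structure of the propagators.} Let ${\cal M}$ be the von Neumann algebra of bounded operators that commute with $G_+$. For $A\in G_-$ the superoperator
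\begin{equation}
\alpha(M)=AMA^\dagger
\end{equation}
is an automorphism of ${\cal M}$. It does not depend on the choice of $A$, and $\alpha^2=1$ because $A^2\in G_+$. Equation (\ref{group}) says that $U\in{\cal M}$ and $\alpha(U)=(U^\dagger)^{-1}$.

Write $U=We^X$ with $W$ unitary and $X$ Hermitian, both in ${\cal M}$. Uniqueness of the polar decomposition gives $\alpha(W)=W$ and $\alpha(X)=-X$. Hence $iX$ is admissible. By the spectral theorem, $W=e^{-iK}$ with $K$ Hermitian and admissible. It follows from (\ref{kick}) that the invariants are exactly the continuous functions with $f(U\rho U^\dagger)=f(\rho)$ for all $U\in{\cal G}$.

\section{Time evolution of the norm}
\label{norm}
{\it Conserved traces.} Write $\rho=RR^\dagger$, where $R$ is a Hilbert--Schmidt operator from an auxiliary separable space ${\cal K}$ to the space of the system. Such operators form a Hilbert space with $\lla R,S\rra=\Tr(R^\dagger S)$ and norm $\|\cdot\|_2$. The dynamics is $R\mapsto UR$. By (\ref{group}) it leaves unchanged the trace-class operators
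\begin{equation}
Q_A(R)=R^\dagger AR,\qquad A\in G_-.
\end{equation}
The traces of their products are therefore invariants,
\begin{equation}
I_{A_1\dots A_k}(\rho)=\Tr(\rho A_1\rho A_2\cdots\rho A_k),\qquad A_j\in G_-,\quad k\geq1.
\label{traces}
\end{equation}
The case $k=1$ is the law used in \cite{SBM}. For a single $A$, the conservation of (\ref{traces}) reflects the known fact that $\rho A$ evolves by a similarity transformation \cite{Scolarici}.

{\it Lower bound.} Let $M>0$ mean that $M$ is positive with a bounded inverse, and define
\begin{equation}
F(\rho)=\frac12\inf_{M\in{\cal M},\,M>0}\Tr\left\{\rho\left[M+\alpha(M)^{-1}\right]\right\}.
\label{F}
\end{equation}
For $U\in{\cal G}$, the map $M\mapsto U^\dagger MU$ is a bijection of the set over which we minimize, and $\alpha(U^\dagger MU)^{-1}=U^\dagger\alpha(M)^{-1}U$. Thus $F$ is conserved. (This mirrors Uhlmann's observation that a fidelity is unchanged when its two arguments are transformed with $U$ and $(U^\dagger)^{-1}$ \cite{Uhlmann}.) Choosing $M=1$ at time $t$ gives $N(t)\geq F(\rho(t))=F(\rho)$.

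{\it Optimality.} The geometric mean $M\#M'=M^{1/2}(M^{-1/2}M'M^{-1/2})^{1/2}M^{1/2}$ is symmetric in its arguments, commutes with inversion, and is at most $(M+M')/2$ \cite{KuboAndo}. Given $M>0$ in ${\cal M}$, put $M_0=M\#\alpha(M)^{-1}$. Then
\begin{equation}
\alpha(M_0)=\alpha(M)\#M^{-1}=M_0^{-1},\qquad M_0\leq\tfrac12\left[M+\alpha(M)^{-1}\right].
\end{equation}
By the first relation, $X=\frac12\log M_0$ satisfies $\alpha(X)=-X$, so $K=iX$ is admissible. The pulse (\ref{kick}) produces in the limit the norm $\Tr(\rho e^{2X})=\Tr(\rho M_0)$. By the second relation this comes arbitrarily close to $F(\rho)$ for a suitable $M$. We have shown that, for every initial state,
\begin{equation}
\inf_{V\ {\rm admissible},\ t\geq0}N(t)=F(\rho).
\label{optimal}
\end{equation}
\emph{No bound that uses only the symmetries and the initial state can exceed $F(\rho)$, even for time-independent Hamiltonians.}

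{\it Explicit forms.} We use a theorem of Alberti \cite{Alberti}, see also Section 1.2 and Corollary 2 of \cite{AU}. For a von Neumann algebra ${\cal A}$ with commutant ${\cal A}'$, and any two vectors $\xi,\eta$,
\begin{equation}
\frac12\inf_{M\in{\cal A},\,M>0}\left[\la\xi,M\xi\ra+\la\eta,M^{-1}\eta\ra\right]=\max_{Z\in{\cal A}',\,\|Z\|\leq1}\re\la\xi,Z\eta\ra.
\label{alberti}
\end{equation}
The common value is the (unsquared) fidelity of the two states restricted to ${\cal A}$. So $F$ is the fidelity between $\rho$ and $A\rho A^\dagger$ restricted to ${\cal M}$.

Let ${\cal M}$ act on the operators $R$ by left multiplication. By the bicommutant theorem, its commutant ${\cal N}$ is the weakly closed span of the superoperators $R\mapsto CRB$, with $C\in G_+$ and $B$ bounded on ${\cal K}$. For any $A\in G_-$, Equation (\ref{alberti}) gives
\begin{equation}
F(\rho)=\max_{Z\in{\cal N},\,\|Z\|\leq1}\re\lla R,Z(AR)\rra.
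\label{dual}
\end{equation}
Restricting $Z$ to phase factors returns (\ref{old}).

If $G_+$ is compact, let $\tau=\int_{G_+}dC\,C\rho C^\dagger$ be the group average of $\rho$. The quantity minimized in (\ref{F}) equals $\Tr(\tau M)+\Tr(A\tau A^\dagger M^{-1})$. For an arbitrary $M>0$, this expression does not increase when $M$ is averaged over $G_+$, since $\tau$ and $A\tau A^\dagger$ commute with $G_+$ and inversion is operator convex. We may thus drop the condition $M\in{\cal M}$, and (\ref{alberti}) yields the trace norm
\begin{equation}
F(\rho)=\left\|\sqrt\tau A\sqrt\tau\right\|_1.
\label{compact}
\end{equation}

For parity pseudohermiticity alone, $A=\Pi$ and $\tau=\rho$. Take normalized even and odd states $|e\ra$ and $|o\ra$. Their equal-weight superposition and their equal-weight mixture both have $\la\Pi\ra=0$, so (\ref{old}) gives zero for both. The superposition has $F=0$ and can be absorbed almost completely. The mixture has $F=1$, so its norm never falls below the initial value.

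Pure states can benefit as well. For a crystal with parity pseudohermiticity, $G_+$ is the noncompact group of lattice translations, and ${\cal M}'$ consists of the bounded functions of the quasimomentum $q$. With Bloch components normalized by $\|\psi\|^2=\int dq\,\|\psi_q\|^2$, Equation (\ref{alberti}) gives
\begin{equation}
F=\int dq\,\left|\la\psi_q,(\Pi\psi)_q\ra\right|,
\end{equation}
whereas (\ref{old}) has the modulus outside the integral.

{\it Nonunitary observables.} Equation (\ref{old}) also covers a bounded Hermitian $A$ that is not unitary. Let $\pm\lambda_j^\pm$ be the positive and negative eigenvalues of $R^\dagger AR$, in order of decreasing modulus, with orthonormal eigenvectors $f_j^\pm$. Let $a_1^\pm\geq a_2^\pm\geq\dots$ be the max-min values of $\pm A$. The vectors $v_j=U(t)Rf_j^+/(\lambda_j^+)^{1/2}$ satisfy $\la v_i,Av_j\ra=\delta_{ij}$. Hence $\sum_{j\leq k}\|v_j\|^2$ is the trace of the inverse of the compression of $A$ to the span of $v_1,\dots,v_k$, which is at least $\sum_{j\leq k}1/a_j^+$. Summing by parts, and treating $-A$ in the same way,
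\begin{equation}
N(t)\geq\sum_{j,\pm}\|U(t)Rf_j^\pm\|^2\geq\sum_{j,\pm}\frac{\lambda_j^\pm}{a_j^\pm}.
\end{equation}
This implies (\ref{old}) because $a_j^\pm\leq\|A\|$. For an invertible matrix $A$ the right-hand side is the infimum found in \cite{LiangLi}.

\section{Generic conservation laws}
\label{generic}
We now show that the traces (\ref{traces}) exhaust the invariants. Let $\rho=RR^\dagger$ and $\sigma=SS^\dagger$ have the same values of all these traces. We take ${\cal K}$ infinite dimensional, and choose $R$ and $S$ with infinite-dimensional kernels. In three steps we shall drive both states to a common limit.

{\it Matching the operators $Q_A$.} This step adapts Specht's criterion \cite{Specht} to trace-class operators. Let $p$ be a polynomial without constant term in the $Q_A(R)$, and $p'$ the same polynomial in the $Q_A(S)$. By hypothesis $\Tr p=\Tr p'$. Since $Q_A^\dagger=Q_{A^\dagger}$, this also applies to $(p^\dagger p)^k$, so
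\begin{equation}
\|p\|=\lim_{k\to\infty}\left[\Tr(p^\dagger p)^k\right]^{1/2k}=\|p'\|.
\end{equation}
Thus $p\mapsto p'$ is well defined and extends to an isomorphism $\pi$ between two $C^*$-algebras of compact operators.

Let $E$ be a minimal projection of the first algebra. By density there is a $p$ with $EpE=\lambda E$ and $\lambda\neq0$. Approximating $E$ in norm by polynomials, and using that $p$ and $p'$ are trace class, we get
\begin{equation}
\lambda\Tr E=\Tr(pE)=\Tr[p'\pi(E)]=\lambda\Tr\pi(E).
\end{equation}
A nondegenerate representation of a $C^*$-algebra of compact operators is fixed, up to unitary equivalence, by the ranks of the images of the minimal projections (\cite{Arveson}, Section 1.4). So $\pi$ is implemented by a unitary map between the orthogonal complements of the null spaces of the two algebras. These null spaces contain the kernels of $R$ and $S$, so both are infinite dimensional, and the map extends to a unitary $\Omega$ on ${\cal K}$. Replacing $S$ by $S\Omega$ does not change $\sigma$ and gives
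\begin{equation}
R^\dagger AR=S^\dagger AS\qquad\text{for all }A\in G_-.
\label{match}
\end{equation}

{\it States of almost minimal norm.} Consider any pair $R,S$ that obeys (\ref{match}), and fix $A\in G_-$. We have
\begin{equation}
\lla R,Z(AR)\rra=\lla S,Z(AS)\rra\qquad\text{for all }Z\in{\cal N}.
\label{odd}
\end{equation}
For $Z(\cdot)=C(\cdot)B$ this follows from (\ref{match}) for $CA\in G_-$, and it extends by linearity and weak continuity. By (\ref{dual}), the two states have the same value $F$. Moreover a single contraction $Y(\cdot)=Z(A\,\cdot)$, with $Z\in{\cal N}$, satisfies $\lla R,YR\rra=\lla S,YS\rra=F$.

Suppose now that $\|R\|_2^2$ and $\|S\|_2^2$ are at most $F+\epsilon$, with $\epsilon>0$. Then
\begin{equation}
\|YR-R\|_2^2\leq2\|R\|_2^2-2F\leq2\epsilon,
\label{fixed}
\end{equation}
and the same holds with $S$ in place of $R$, or $Y^\dagger$ in place of $Y$. Put $\delta=\sqrt{2\epsilon(F+\epsilon)}$. For any contraction $Z'\in{\cal N}$, Equation (\ref{odd}) gives $\lla R,Z'YR\rra=\lla S,Z'YS\rra$. Removing $Y$ with the help of (\ref{fixed}),
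\begin{equation}
\left|\lla R,Z'R\rra-\lla S,Z'S\rra\right|\leq2\delta.
\label{even}
\end{equation}
So near the minimal norm the conserved quantities also determine the expectation values of the commuting symmetries, although these are not conserved.

For $M>0$ in ${\cal N}$, functional calculus gives a Hermitian contraction $Z'=(M-1)/\max(M,1)$ with $M\geq1+Z'$ and $M^{-1}\geq1-Z'$. We insert these inequalities and (\ref{even}) in (\ref{alberti}), with ${\cal A}={\cal N}$, $\xi=S$ and $\eta=R$. Since ${\cal N}'={\cal M}$, there is a contraction $L\in{\cal M}$ with
\begin{equation}
2\re\lla S,LR\rra\geq\|R\|_2^2+\|S\|_2^2-2\delta.
\label{L}
\end{equation}
This $L$ need not commute with $G_-$. However $\alpha(L)Y=YL$, so $\lla S,\alpha(L)YR\rra=\lla Y^\dagger S,LR\rra$. By (\ref{fixed}),
\begin{equation}
\left|\lla S,\alpha(L)R\rra-\lla S,LR\rra\right|\leq2\delta.
\end{equation}
The contraction $L_0=[L+\alpha(L)]/2$ therefore satisfies (\ref{L}) with $4\delta$ instead of $2\delta$. It lies in the algebra of operators that commute with both $G_+$ and $G_-$.

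By the Russo--Dye theorem, the unit ball of a unital $C^*$-algebra is the closed convex hull of its unitary elements \cite{RussoDye}. Some unitary $W$ in that algebra thus satisfies (\ref{L}) with $5\delta$. It belongs to ${\cal G}$, and
\begin{equation}
\|WR-S\|_2^2\leq5\sqrt{2\epsilon(F+\epsilon)}.
\label{rigid}
\end{equation}

{\it A common limit.} Return to the pair obtained in the first step. By (\ref{optimal}) we can choose $U_n\in{\cal G}$ such that $R_n=U_nR$ for even $n$, and $R_n=U_nS$ for odd $n$, satisfy $\|R_n\|_2^2\leq F+16^{-n}$. All $R_n$ have the same operators $Q_A$. Using (\ref{rigid}) for $n=0,1,\dots$ in turn, we multiply $R_{n+1}$ by a unitary element of ${\cal G}$ so that
\begin{equation}
\|R_{n+1}-R_n\|_2^2\leq5\sqrt{2(F+1)}\;4^{-n}.
\end{equation}
The sequence converges to some $R_*$. The state $\rho_*=R_*R_*^\dagger$ is then a trace-norm limit of states $U\rho U^\dagger$, and also of states $U\sigma U^\dagger$, with $U\in{\cal G}$. Every invariant satisfies $f(\rho)=f(\rho_*)=f(\sigma)$.

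Since the traces (\ref{traces}) are themselves invariants, we have proved our main result. \emph{For any two states the following statements are equivalent:}
\begin{enumerate}
\item[(i)] \emph{All the traces (\ref{traces}) coincide.}
\item[(ii)] \emph{The closures of their orbits under ${\cal G}$ intersect.}
\item[(iii)] \emph{All invariants coincide.}
\end{enumerate}
\emph{In particular, every invariant is a function of the traces (\ref{traces}).}

{\it Consequences.} For a pure state the traces factorize, so the numbers $\la\psi,A\psi\ra$, $A\in G_-$, form a complete set. For mixed states they do not: the superposition and the mixture considered after (\ref{compact}) have $\Tr(\rho\Pi\rho\Pi)=0$ and $1/2$, respectively. If $1\in G_-$, the dynamics is unitary and (ii) says that either state can be taken arbitrarily close to the other. The result then extends the pure-state criterion of \cite{MS} to mixed states.

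Reference \cite{SBM} also considers a partner $\widehat\psi(t)$ that evolves with $H^\dagger$. This case is covered by doubling the Hilbert space. The operators $H\oplus H^\dagger$ are precisely those that commute with the Pauli matrix $\sigma_z$ and are $\sigma_x$-pseudohermitian. Adding these two relations, and applying the result to the pure state $\psi\oplus\widehat\psi$, we obtain the complete set
\begin{equation}
\la\widehat\psi,C\psi\ra,\quad\la\psi,A\psi\ra,\quad\la\widehat\psi,A\widehat\psi\ra\qquad(C\in G_+,\ A\in G_-).
\end{equation}
The two kinds of conservation law found in \cite{SBM} are thus the only ones for such a pair.

\section{Antiunitary symmetries}
\label{anti}
Now let some of the prescribed operators be antiunitary. We define $G_\pm$ as before, keeping only the products that are linear. Fewer potentials are admissible, so further invariants and a higher bound might appear.

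If there are antiunitary products but all of them satisfy (\ref{pse}) and none satisfies (\ref{com}), then $G_-$ is empty and $K=-i\gamma$ is still admissible. Nothing changes in that case. We may therefore assume that some antiunitary product $T$ satisfies $TH=HT$. Together with $G_\pm$ it generates all the relations.

{\it Infinite multiplicity.} Suppose that the Hilbert space is an infinite direct sum of copies of one space, and that the symmetry operators act in the same way on each copy. Let $u$ be an invertible operator on the first $n$ copies that obeys (\ref{group}). Then $u'=Tu^{-1}T^{-1}$ obeys it too, because conjugation by $T$ preserves $G_\pm$. Define
\begin{equation}
\widetilde U(u)=i\begin{pmatrix}0&u'\\u&0\end{pmatrix}\oplus1,
\end{equation}
where the matrix acts on the first $2n$ copies. This operator obeys (\ref{group}). Since $T^2\in G_+$ commutes with $u$, it also satisfies $T\widetilde UT^{-1}=\widetilde U^{-1}$.

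The square of the matrix block, including the factor $i$, is $-(u'u\oplus uu')$. If $u$ is close to $1$, or if $u>0$, the spectrum of $u'u$ avoids $(-\infty,0]$. (In the second case $u'u$ is similar to a positive invertible operator.) The block then has no real spectrum, and the principal logarithm defines a bounded operator $\widetilde K=i\log\widetilde U$. It commutes with $G_+$, and
\begin{equation}
A\widetilde KA^\dagger=i\log(\widetilde U^\dagger)^{-1}=\widetilde K^\dagger\quad(A\in G_-),\qquad
T\widetilde KT^{-1}=-i\log\widetilde U^{-1}=\widetilde K.
\label{log}
\end{equation}
So $\widetilde U(u)=e^{-i\widetilde K}$, with $\widetilde K$ admissible for all the relations.

Let $K$ be bounded and obey only the linear relations. Its compression $K_n$ to the first $n$ copies obeys them too, and $K_n\to K$. With $u=e^{-iK_n/m}$ and $m$ large and even,
\begin{equation}
\left[\widetilde U(1)\widetilde U(u)\right]^m=e^{-iK_n}\oplus Te^{iK_n}T^{-1}\oplus1\ \to\ e^{-iK}\qquad(n\to\infty).
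\end{equation}
Every invariant is therefore unchanged by $e^{-iK}$, just as if only the linear relations had been imposed.

For the norm one pulse suffices. Take $K=iX$ as in Section \ref{norm}, or $X=-\gamma$ if $G_-$ is empty, and put $u=e^{X_n}>0$. Then $\widetilde U^\dagger\widetilde U\to e^{2X}$, so the norm after the pulse tends to $\Tr(\rho e^{2X})$.

We conclude that, \emph{with infinite multiplicity, the invariants and the infimum of the norm depend only on the linear symmetries $G_\pm$.}

{\it Finite dimension.} The hypothesis on the multiplicity cannot be dropped. In dimension $d$, impose only $TH=HT$ with $T^2=1$. Then $\Tr H$ is real, so $\det\rho$ is an invariant although $G_-$ is empty.

There is also a bound on the norm. Since $TUT=U^{-1}$, the eigenvalues $m_1\leq\dots\leq m_d$ of $U^\dagger U$ satisfy $m_jm_{d+1-j}=1$. Let $p_1\geq\dots\geq p_d$ be the eigenvalues of $\rho$, with eigenvectors $e_j$. The trace rearrangement inequality, followed by pairing $j$ with $d+1-j$, gives
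\begin{equation}
N(t)\geq\sum_jp_jm_j\geq\sum_j\sqrt{p_j\,p_{d+1-j}}.
\label{finite}
\end{equation}
To see that this is optimal, let $J$ be the antiunitary operator with $Je_j=e_{d+1-j}$, and let $Xe_j=x_je_j$ with real $x_j=-x_{d+1-j}$. Then $U=e^{i\phi}TJe^X$ satisfies $TUT=U^{-1}$. For a suitable phase $\phi$ its spectrum avoids the negative axis, and $i\log U$ is admissible as in (\ref{log}). The infimum over the $x_j$ of the resulting norm $\sum_jp_je^{2x_j}$ is the right-hand side of (\ref{finite}).

\section{Example: a particle with nonlocal or local potentials}
\label{example}
Take a particle of unit mass on the line, $H_0=P^2/2$, with parity $\Pi$ and time reversal $\Theta$. We use the codes of \cite{SBM}: I, III, V, VII denote (\ref{com}), and II, IV, VI, VIII denote (\ref{pse}), for $A=1,\Pi,\Theta,\Pi\Theta$, respectively. These relations form the group $\mathbb Z_2^3$, whose sixteen subgroups are the possible symmetry classes.

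The operators $\Pi$ and $\Theta$ act in the same way on each pair of Hermite functions $(h_{2n},h_{2n+1})$, so the multiplicity is infinite. The preceding sections then give Table \ref{table} for bounded, possibly nonlocal, potentials.

\begin{table}[h]
\begin{tabular}{cccc}
Linear relations\quad&\quad Possible antilinear relations\quad&\quad Complete invariants\quad&\quad$\inf N(t)$\\
\hline
I&none; V; VI; VII; VIII&none&$0$\\
I, III&none; V and VII; VI and VIII&none&$0$\\
I, IV&none; V and VIII; VI and VII&$\Tr[(\rho\Pi)^k]$&$\|\sqrt\rho\,\Pi\sqrt\rho\|_1$\\
I, II&none; V and VI; VII and VIII&$\Tr\rho^k$&$1$\\
I, II, III, IV&none; all four&$\Tr(\rho A_1\cdots\rho A_k)$, $A_j\in\{1,\Pi\}$&$1$
\end{tabular}
\caption{The sixteen symmetry classes of a particle on the line, grouped by their linear relations. Semicolons separate different classes. Every invariant is a function of the quantities in the third column, with $k\geq1$. The last column is the optimal bound for $\Tr\rho=1$.\label{table}}
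\end{table}

{\it Local potentials.} A local potential $V(x)$ always obeys VI, so its class is fixed by its linear relations. For example, PT symmetry (VII), $V(-x)=V(x)^*$, is equivalent to IV. Local potentials form a very small part of each class, and could conceivably have more invariants. We show that they do not.

Fix a row of the table. Let ${\cal U}$ be the set of bounded operators $U$ such that, for every $\rho$, the state $U\rho U^\dagger$ is a trace-norm limit of states reached from $\rho$ by finite sequences of bounded local potentials in that row. This set is closed under products and under limits $U_n\to U$. Let ${\cal V}$ be the set of bounded $K$ with $e^{-isK}\in{\cal U}$ for all real $s$. It contains the local potentials of the row, by (\ref{kick}). It is a real vector space, by the Lie product formula, and it is closed under limits $K_n\to K$.

The potentials $\min(x^2/2,n)-1/2$ obey all eight relations. The corresponding Hamiltonians converge to $h=(P^2+x^2-1)/2$ on the common core $C_c^\infty$, so their propagators converge strongly (\cite{ReedSimon}, Theorems VIII.21 and VIII.25). Since $e^{-2\pi ih}=1$, we get $e^{-i\theta h}\in{\cal U}$ for both signs of $\theta$. Hence ${\cal V}$ is stable under conjugation by these operators, which rotate phase space:
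\begin{equation}
e^{i\theta h}e^{ikx}e^{-i\theta h}=D(k\cos\theta,k\sin\theta),\qquad D(z)=e^{i(z_1x+z_2P)}.
\label{rotate}
\end{equation}

We now use a Weyl expansion, as Guo and Peano did to design Floquet Hamiltonians \cite{GuoPeano} (see \cite{GuoJing} for a non-Hermitian scheme). Let $K$ obey the linear relations of the row and have finitely many nonzero matrix elements in the Hermite basis. Then
\begin{equation}
K=\frac12\int d^2z\,\left[\chi(z)D(z)+\chi(-z)D(-z)\right],\qquad\chi(z)=\frac1{2\pi}\Tr[KD(z)^\dagger],
\label{weyl}
\end{equation}
where $\chi$ is a Schwartz function. By (\ref{rotate}), the integrand is a rotated version of the local potential
\begin{equation}
v_z(x)=\chi(z)e^{i|z|x}+\chi(-z)e^{-i|z|x}.
\end{equation}
Because $\Pi D(z)\Pi=D(-z)=D(z)^\dagger$, each linear relation passes from $K$ to $v_z$. Relation II gives $\chi(-z)=\chi(z)^*$, so $v_z$ is real. Relation III gives $\chi(-z)=\chi(z)$, so $v_z$ is even. Relation IV makes $\chi$ real, so $v_z$ is PT-symmetric.

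The integrand of (\ref{weyl}) thus belongs to ${\cal V}$. Its Riemann sums converge strongly with bounded norms, so $K\in{\cal V}$. Finally, any bounded $K$ with the same linear relations is the limit of its truncations in the Hermite basis, and also belongs to ${\cal V}$.

All the pulses $e^{-iK}$ used in Sections \ref{setting} and \ref{norm} can therefore be approximated with local potentials. \emph{The invariants of Table \ref{table} remain complete for local potentials, and the bounds are approached by switching between finitely many of them.} In particular, the nonzero spectrum of $\rho\Pi$, with multiplicities, determines every invariant of local PT-symmetric potentials. For a pure state it reduces to the known pseudonorm $\int dx\,\psi(-x)^*\psi(x)$ \cite{Znojil}, which is thus the only such conservation law.

\section{Discussion}
The two kinds of unitary symmetry contribute differently to conservation laws. Pseudohermiticity supplies all the invariants. Commutation supplies none on its own, but once a pseudohermiticity relation is present it enlarges $G_-$, and can raise the protected norm.

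The traces (\ref{traces}) and the bound $N(t)\geq F(\rho)$ use only Equation (\ref{group}). They remain valid for piecewise constant admissible potentials and, by taking limits, for norm-continuous $V(t)$. They therefore limit any control protocol that respects the symmetries. Ratios of traces with the same $k$, where defined, are constants of motion of the normalized state and need no rescaling by the norm.

Our completeness statement concerns continuous quantities that are conserved because of the symmetries. A particular Hamiltonian can have further constants of motion \cite{Bian,Ruzicka}, and discontinuous quantities such as the rank of $\rho$ can give further restrictions. Approaching the optimal norm may require strong potentials. We have not classified the additional invariants that antiunitary symmetries produce at finite multiplicity, nor decided whether a single time-independent local potential can approach the bound.

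\end{document}
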